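\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\bk}{\overline{\mathsf{k}}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\cB}{\mathcal{B}}
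\newcommand{\cH}{\mathcal{H}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}

\title{Regular characters of reductive groups over complete discrete valuation rings of arbitrary residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\GG$ be a reductive group scheme over a complete discrete valuation ring $\oo$ with finite residue field of characteristic $p$. The number and the degrees of the regular characters of $\GG(\oo)$ are given by simple formulae when $\GG$ is a general linear group, or a symplectic or special orthogonal group and $p$ is odd. We prove that these formulae hold for $\GG$ if and only if $p$ is not a torsion prime of the dual root datum. For the remaining primes we obtain corrected formulae at all large levels when $\oo$ has characteristic zero, and show that these fail too when $\oo$ has characteristic $p$. The main tool is that the Gelfand--Graev representations of the congruence quotients of $\GG(\oo)$ are multiplicity free, which we prove for every $\GG$ and every $p$.
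\end{abstract}

\section{Introduction}

Throughout this paper $K$ is a non-archimedean local field with ring of integers $\oo$, uniformizer $\pi$, and residue field $\kk$ of cardinality $q$ and characteristic $p$. We make no assumption on $p$ or on the characteristic of $K$. Let $\GG$ be a reductive group scheme over $\oo$, with connected fibres, which is not a torus. We write $n$ for its absolute rank, $N$ for its number of positive roots, and $d=n+2N$ for its dimension. Our subject is the set of regular characters of the compact group $G=\GG(\oo)$.

\subsection{The basic definitions}

Put $\oo_r=\oo/\pi^r\oo$ and $G_r=\GG(\oo_r)$, and let $G^r$ be the kernel of the surjection $G\to G_r$. Let $\g$ be the Lie algebra of $\GG$ over $\oo$, let $\g^*$ be its dual, and denote their reductions modulo $\pi^r$ by $\g_r$ and $\g_r^*$. A continuous irreducible complex character $\chi$ of $G$ has \textbf{level} $\ell$ if $\ell\ge0$ is least such that $\chi$ factors through $G_{\ell+1}$.

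For $2j\le r$, the characters of the abelian group $G^{r-j}/G^r$ are indexed by $\g_j^*$ (see \S\ref{ss:congruence}). By Clifford's theorem, each irreducible character of $G_r$ therefore \textbf{lies above} a unique coadjoint $G$-orbit in $\g_j^*$. If $\chi$ has level $\ell\ge1$, the orbit $\Omega_1(\chi)\subseteq\g_1^*$ obtained for $r=\ell+1$ and $j=1$ is its \textbf{residual orbit}.

\begin{defi}
An element of $\g^*\otimes\bk$ is \textbf{regular} if its stabilizer in $\GG(\bk)$ has the least possible dimension, which is $n$ (Theorem~\ref{theo:regular}). An orbit in $\g_1^*$ is regular if its elements are, and a character of positive level is regular if its residual orbit is.
\end{defi}

When $\g_1$ carries a non-degenerate invariant form, this is the definition used in \cite{Hill,KOS,Shechter}. In small characteristic $\g_1$ and $\g_1^*$ may be different representations, and the distinction matters below.

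\subsection{Regular elements and regular characters}

Regular characters of general linear groups were introduced by Shintani \cite{Shintani} and Hill \cite{Hill}. Their construction was completed for every $p$ by Stasinski and Stevens \cite{SS}, and independently for odd $p$ by Krakovski, Onn and Singla \cite{KOS}. The latter paper also treats unitary groups for odd $p$, and $\SL_m$ for $p\nmid 2m$. The closest predecessor of the present work is Shechter's main theorem in \cite{Shechter}, which gives the number and degrees of the regular characters of symplectic and special orthogonal groups for odd $p$; see also \cite{Takase2}. For general reductive groups, characters with regular semisimple orbits have been studied since G\'erardin \cite{Gerardin}. Takase \cite{Takase1} parametrized a wider class, for odd $p$, assuming the conjectural vanishing of a Schur multiplier.

We determine exactly the pairs $(\GG,p)$ for which Shechter's formulae hold. Let $\Phi$ be the absolute root system of $\GG$, inside the character lattice $X^*$ of a maximal torus.

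\begin{defi}\label{defi:torsion}
The prime $p$ is a \textbf{dual torsion prime} for $\GG$ if $X^*/\mathbb Z\Phi$ has $p$-torsion, or if one of the following holds:
\begin{itemize}
\item $p=2$ and $\Phi$ has a component of type $\mathsf C_m$ ($m\ge3$), $\mathsf D_m$ ($m\ge4$), $\mathsf G_2$, $\mathsf F_4$, $\mathsf E_6$, $\mathsf E_7$ or $\mathsf E_8$;
\item $p=3$ and $\Phi$ has a component of type $\mathsf F_4$, $\mathsf E_6$, $\mathsf E_7$ or $\mathsf E_8$;
\item $p=5$ and $\Phi$ has a component of type $\mathsf E_8$.
\end{itemize}
\end{defi}

These are the torsion primes, in the sense of \cite{Demazure}, of the root datum dual to that of $\GG$.

\begin{mainthm}\label{main:formula}
Suppose that $p$ is not a dual torsion prime for $\GG$. Then the following hold for every regular orbit $\Omega\subseteq\g_1^*$ and every $\ell\ge1$.
\begin{enumerate}
\item Exactly $\frac{|G_1|}{|\Omega|}\,q^{(\ell-1)n}$ irreducible characters of $G$ have level $\ell$ and residual orbit $\Omega$.
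\item Each of them has degree $|\Omega|\,q^{(\ell-1)N}$.
\end{enumerate}
Conversely, if $p$ is a dual torsion prime for $\GG$, then (2) is false for $\ell=3$ and some regular orbit.
\end{mainthm}

Thus the formulae hold for every $p$, including $p=2$, for the unramified unitary groups and for $\SO_{2n+1}$. They hold for $\mathsf G_2$ exactly when $p\ge3$, for $\mathsf F_4$, $\mathsf E_6$ and $\mathsf E_7$ exactly when $p\ge5$, and for $\mathsf E_8$ exactly when $p\ge7$. For $\Sp_{2n}$ and $\SO_{2n}$, the assumption $p\ne2$ of \cite{Shechter} cannot be removed. Even at a dual torsion prime, (1) and (2) hold for each regular orbit whose stabilizers are smooth and connected modulo the centre; see Theorem~\ref{theo:characters}.

The earlier proofs construct the characters starting from a congruence subgroup of about half the level, which leads to a delicate extension problem. We deduce Theorem~\ref{main:formula} from a multiplicity one theorem instead. Let $U_r\subseteq G_r$ be the group of $\oo_r$-points of the unipotent radical of a Borel subgroup. A \textbf{Gelfand--Graev representation} of $G_r$ is a representation induced from a non-degenerate character of $U_r$ (see \S\ref{ss:nondeg}).

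\begin{mainthm}\label{main:mult}
For every $\GG$, every $p$ and every $r\ge2$, the Gelfand--Graev representations of $G_r$ are multiplicity free, and their constituents are regular of level $r-1$. If $p$ is not a dual torsion prime, then every regular character of level $r-1$ occurs in one of them.
\end{mainthm}

Multiplicity one was proved by Hill \cite{Hill} for general linear groups and even $r$, and by Patel and Singla \cite{PS} for general and special linear groups and all $r$. Both proofs rely on the construction of the regular characters. Ours uses the uniqueness of Whittaker functionals for the non-compact group $\GG(K)$.

\subsection{Regular representation zeta functions}

Let $\zeta_G^{\rm reg}(s)=\sum_\chi\chi(1)^{-s}$, the sum being over the regular characters of $G$. Summing over the levels in Theorem~\ref{main:formula} gives the first assertion below. The second, proved in \S\ref{ss:odd}, extends to $p=2$ the explicit computation made for $\SO_{2n+1}$ in \cite{Shechter}.

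\begin{corol}\label{corol:zeta}
If $p$ is not a dual torsion prime for $\GG$, then
\[
\zeta_G^{\rm reg}(s)=\frac{|G_1|}{1-q^{n-Ns}}\sum_{\Omega\text{ regular}}|\Omega|^{-1-s}.
\]
For $\GG=\SO_{2n+1}$ and $p=2$ this becomes
\[
\zeta_G^{\rm reg}(s)=\frac{q^{2n}}{1-q^{n-n^2s}}\Big(q^{n^2-n}\prod_{i=1}^n(q^{2i}-1)\Big)^{-s}.
\]
\end{corol}

\subsection{The dual torsion primes}

The simplest case excluded from the formulae is $\SL_2$ with $p=2$. Here the characters are known to behave irregularly and to depend on $\oo$, not only on $q$ \cite{NW,HS}. Our last theorem describes what becomes of the formulae in general.

\begin{mainthm}\label{main:torsion}
\leavevmode
\begin{enumerate}
\item Suppose that $\mathrm{char}(K)=0$, and let $p$ be arbitrary. There are integers $j\ge1$ and $\ell_0\ge 2j$ with the following property. Let $\Omega\subseteq\g_j^*$ be an orbit whose image in $\g_1^*$ is regular, and let $\delta q^{nj}$ be the order of the stabilizer in the Lie ring $\g_j$ of an element of $\Omega$. For every $\ell\ge\ell_0$, the number of irreducible characters of level $\ell$ above $\Omega$, and the degree of each of them, are respectively
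\[
\frac{|G_j|}{\delta\,|\Omega|}\,q^{(\ell+1-2j)n}\qquad\text{and}\qquad \delta^{1/2}\,|\Omega|\,q^{(\ell+1-2j)N}.
\]
In particular, $(1-q^{n-Ns})\,\zeta_G^{\rm reg}(s)$ is a Dirichlet polynomial.
\item Suppose that $\mathrm{char}(K)=p$ is a dual torsion prime for $\GG$. For every $i\ge1$ there is a regular character of level $\ell=4i-1$ and degree at most $|G_1|\,q^{(\ell-1)N-i}$.
\end{enumerate}
\end{mainthm}

Together, Theorems~\ref{main:formula} and~\ref{main:torsion} give a trichotomy for the set of ratios $\chi(1)/\big(|\Omega_1(\chi)|\,q^{(\ell-1)N}\big)$, where $\chi$ runs over the regular characters and $\ell$ is the level of $\chi$. This set is $\{1\}$ if $p$ is not a dual torsion prime. Otherwise it is finite and different from $\{1\}$ when $\mathrm{char}(K)=0$, and infinite when $\mathrm{char}(K)=p$. At dual torsion primes we do not determine the complete list of degrees below level $\ell_0$, nor in positive characteristic.

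\subsection{Organization}

Section~\ref{s:notation} fixes notation and explains how the dual torsion primes arise. Section~\ref{s:regular} studies regular coadjoint orbits in arbitrary characteristic and proves Theorem~\ref{main:mult}, the direct part of Theorem~\ref{main:formula}, and Corollary~\ref{corol:zeta}. Section~\ref{s:torsion} proves the converse part of Theorem~\ref{main:formula}, and Theorem~\ref{main:torsion}.

\section{Notation, preliminaries and basic definitions}\label{s:notation}

\subsection{Reductive group schemes}

We refer to \cite{Conrad} for the structure theory. The group $\GG$ is quasi-split, and splits over an unramified extension of $\oo$; roots and root spaces are taken over such an extension. Fix opposite Borel subgroups $\BB=\TT\UU$ and $\BB^-=\TT\UU^-$ over $\oo$, and let $\Delta$ be the set of simple roots for $\BB$. Put $U=\UU(\oo)$, $U^i=U\cap G^i$, $U_r=\UU(\oo_r)$ and $\uu=\mathrm{Lie}(\UU)$.

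Sans-serif letters $\sG,\sB,\sT,\sU,\sg,\su,\st,\dots$ denote the corresponding groups and Lie algebras over $\bk$, and $\sZ$ is the centre of $\sG$. Let $\sg=\bigoplus_j\sg(j)$ be the grading by the height of roots, and put $\su_{\ge2}=\bigoplus_{j\ge2}\sg(j)$. We regard $\st^*$ as a subspace of $\sg^*$, extending functionals by zero on the root spaces.

The coadjoint actions are written $g\xi$ and $X\xi$, and $C_H(\xi)$ is the stabilizer of $\xi$ in a group or Lie ring $H$. The stabilizer group scheme of $\xi\in\sg^*$ is smooth if and only if $\dim C_\sg(\xi)=\dim C_\sG(\xi)$.

For a cocharacter $\lambda$ of $\TT$, let $\mathbf P_\lambda\supseteq\TT$ be the parabolic subgroup whose roots are those with $\langle\alpha,\lambda\rangle\ge0$, and let $\mathbf N_\lambda$ be its unipotent radical. Multiplication $\mathbf N_{-\lambda}\times\mathbf P_\lambda\to\GG$ is an open immersion. If $\lambda$ is antidominant, then $\mathbf P_\lambda\supseteq\BB^-$ and $\mathbf N_{-\lambda}\subseteq\UU$.

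\subsection{Congruence subgroups and their characters}\label{ss:congruence}

We view $\GG$ as a closed subgroup scheme of a general linear group over $\oo$. Fix a character $\psi$ of $K$ which is trivial on $\oo$ but not on $\pi^{-1}\oo$, and put $\psi_r(x)=\psi(\pi^{-r}x)$.

For $2j\le r$, the map $X\mapsto1+\pi^{r-j}X$ is a $G$-equivariant isomorphism $\g_j\to G^{r-j}/G^r$, compatible with smooth closed subgroup schemes. The characters of this group are
\[
\theta_\xi(1+\pi^{r-j}X)=\psi_j(\xi(X))\qquad(\xi\in\g_j^*).
\]
For an orbit $\Omega\subseteq\g_j^*$, let $\irr(G_r\mid\Omega)$ be the set of irreducible characters of $G_r$ whose restriction contains the $\theta_\xi$ with $\xi\in\Omega$. Decomposing the group algebra of $G_r$ gives
\begin{equation}\label{eq:squares}
\sum_{\chi\in\irr(G_r\mid\Omega)}\chi(1)^2=|\Omega|\,|G_{r-j}|=|\Omega|\,|G_j|\,q^{(r-2j)d}.
\end{equation}

\subsection{Non-degenerate functionals}\label{ss:nondeg}

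A linear functional $f$ on $\uu$, $\uu_1$ or $\su$ is \textbf{non-degenerate} if it vanishes on the non-simple root spaces and generates the dual of each simple root space. Such a functional is invariant under $\UU$. Every non-degenerate functional on $\uu_1$ lifts to one on $\uu$, and $\sT$ permutes those on $\su$ transitively, with stabilizer $\sZ$. When $f$ is regarded as a functional on the whole Lie algebra, it is extended by zero on the Lie algebra of $\BB^-$.

The quotient of $\UU$ by the product of the non-simple root groups is canonically the vector group attached to the sum of the simple root spaces. A non-degenerate $f\in\uu^*$ therefore defines a homomorphism $\tilde f:\UU\to\mathbb G_a$ with differential $f$. Then $\psi_{f,r}=\psi_r\circ\tilde f$ is a non-degenerate character of $\UU(K)$ in the usual sense, and it is trivial on $U^r$. The Gelfand--Graev representations of $G_r$ are
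\[
\Gamma_{f,r}=\mathrm{Ind}_{U_r}^{G_r}\psi_{f,r}.
\]
Put $\Sigma_j=\{\xi\in\g_j^*:\xi|_{\uu_j}=f\bmod\pi^j\}$, a $U$-stable set. For $2j\le r$, the characters $\theta_\xi$ and $\psi_{f,r}$ agree on $U^{r-j}$ if and only if $\xi\in\Sigma_j$.

\begin{lem}\label{lem:opposite}
Let $f\in\su^*$ be non-degenerate, let $\lambda$ be an antidominant cocharacter of $\sT$, and let $g\in\sG$. If $f$ vanishes on $\su\cap\Ad(g)\mathsf n_\lambda$, then $g\in\sU\mathsf P_\lambda=\mathsf N_{-\lambda}\mathsf P_\lambda$.
\end{lem}

\begin{proof}
Write $g=u\dot wb$ with $u\in\sU$, $b\in\sB^-$ and $w$ in the Weyl group. As $f$ is $\sU$-invariant, it vanishes on $\su\cap\mathsf n_{w\lambda}$. Hence $\langle\alpha,w\lambda\rangle\le0$ for all $\alpha\in\Delta$. So $w\lambda$ is antidominant, which forces $w\lambda=\lambda$ and $\dot w\in\mathsf P_\lambda$.
\end{proof}

The stabilizer $C_\su(f)$ is graded, and its part of degree $j\ge1$ is the left kernel of the pairing
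\begin{equation}\label{eq:pairing}
\sg(j)\times\sg(1-j)\to\bk,\qquad(X,Y)\mapsto f([X,Y]).
\end{equation}
Definition~\ref{defi:torsion} enters our arguments only through the next lemma.

\begin{lem}\label{lem:torsion}
Let $f\in\su^*$ be non-degenerate. Then $C_\su(f)=0$ if and only if $p$ is not a dual torsion prime for $\GG$.
\end{lem}

\begin{proof}
Take Chevalley root vectors $e_\alpha$ with structure constants $N_{\alpha,\beta}$. Conjugating by $\sT$, we may assume that $f(e_\alpha)=1$ for $\alpha\in\Delta$. For $j=1$, the left kernel of \eqref{eq:pairing} vanishes if and only if the differentials of the simple roots are linearly independent. This means that $X^*/\mathbb Z\Phi$ has no $p$-torsion.

For $j\ge2$ we may assume that $\Phi$ is irreducible. The matrix $M_j$ of \eqref{eq:pairing} has rows indexed by the roots $\gamma$ of height $j$ and columns indexed by the roots $\beta$ of height $j-1$. Its entry is zero unless $\alpha=\gamma-\beta$ is a simple root, in which case it is
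\[
N_{\gamma,-\beta}=\frac{(\alpha,\alpha)}{(\gamma,\gamma)}\,N_{\alpha,\beta},
\]
by \cite[Theorem~4.1.2]{Carter}. We must decide when every $M_j$ has linearly independent rows modulo $p$.

Suppose first that $p$ does not divide the ratio of the squared root lengths. After rescaling rows and columns, $M_j$ is then the matrix of $\mathrm{ad}(\sum_{\alpha\in\Delta}e_\alpha):\sg(j-1)\to\sg(j)$. By Springer's computation of the elementary divisors \cite[Proposition~2.2 and Theorem~2.6]{Springer}, these maps are surjective for all $j\ge2$ if and only if $p$ is good for $\Phi$. For the primes under consideration this agrees with Definition~\ref{defi:torsion}.

The remaining cases are checked directly. In types $\mathsf B$, $\mathsf C$ and $\mathsf F$, the entry above is $\pm2$ if $\alpha$ is long and $\gamma$ is short, and is $\pm1$ otherwise.

\emph{Type $\mathsf G_2$, $p=3$.} Up to signs, $M_2=(1\ \ 3)$, $M_3=(2)$ and $M_4=M_5=(1)$. The rows are independent.

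\emph{Type $\mathsf B_m$, $p=2$.} Take the simple roots $\epsilon_1,\epsilon_2-\epsilon_1,\dots,\epsilon_m-\epsilon_{m-1}$, and put $\epsilon_0=0$ and $\epsilon_{-b}=-\epsilon_b$. The positive roots are the $\epsilon_a+\epsilon_b$ with $|b|<a\le m$, of height $a+b$, so the roots of a given height are indexed by $a$. The row of $\epsilon_a+\epsilon_b$ has entry $\pm1$ in the column of $\epsilon_a+\epsilon_{b-1}$, and entry zero in all columns of index greater than $a$. The rows are independent.

\emph{Types $\mathsf C_m$ ($m\ge3$) and $\mathsf F_4$, $p=2$.} Choose simple roots $\alpha_1,\alpha_2,\alpha_3$ forming a subdiagram of type $\mathsf C_3$, with $\alpha_3$ long. Modulo $2$, the rows of $\alpha_1+\alpha_2+\alpha_3$ and $2\alpha_2+\alpha_3$ both have a single non-zero entry, in the column of $\alpha_2+\alpha_3$. The rows of $M_3$ are dependent.
\end{proof}

\section{Regular elements and regular characters}\label{s:regular}

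\subsection{Regular elements}

In this subsection we work over $\bk$ and fix a non-degenerate $f\in\su^*$. Let $\cB$ be the variety of Borel subgroups of $\sG$. For $\sB'\in\cB$, write $\su'\supseteq\su'_{\ge2}$ for the corresponding conjugates of $\su\supseteq\su_{\ge2}$. For $\xi\in\sg^*$, define
\begin{gather*}
\cB_\xi=\{\sB':\xi(\su')=0\},\qquad \cH_\xi=\{\sB':\xi(\su'_{\ge2})=0\},\\
\cH_\xi^\circ=\{\sB':\xi|_{\su'}\text{ is non-degenerate}\}.
\end{gather*}
The first two sets are closed in $\cB$, and the third is open in the second. We call a regular element $\xi$, and also its orbit, \textbf{unobstructed} if its stabilizer group scheme is smooth and $C_\sG(\xi)=\sZ\cdot C_\sG(\xi)^\circ$.

\begin{theo}\label{theo:regular}
\leavevmode
\begin{enumerate}
\item For every $\xi\in\sg^*$ we have $\dim C_\sG(\xi)\ge n$. The following are equivalent: equality holds; $\cB_\xi$ is finite; $\cH^\circ_\xi$ is non-empty.
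\item If $p$ is not a dual torsion prime, then every regular element is unobstructed.
\item An unobstructed orbit $\Omega\subseteq\g_1^*$ contains an element $\xi$ with $\xi|_{\uu_1}$ non-degenerate. Every such element satisfies $C_\sU(\xi)=1$ and $C_\su(\xi)=0$.
\end{enumerate}
\end{theo}

Assertion (1) is modelled on results of Kostant \cite{Kostant} and Steinberg \cite{Steinberg}. Related statements in positive characteristic, under restrictions on $p$, appear in \cite{KW,Riche}. The variety $\cH_\xi$ is a coadjoint version of a Hessenberg variety \cite{DPS}, and it allows us to treat all $p$ at once.

\subsubsection{The varieties $\cB_\xi$ and $\cH_\xi$}

\begin{lem}\label{lem:borels}
Let $\xi\in\sg^*$.
\begin{enumerate}
\item The set $\cB_\xi$ is non-empty.
\item Suppose that $\cH_\xi^\circ\ne\varnothing$. Then every member of $\cB_\xi$ is opposite to every member of $\cH^\circ_\xi$, the set $\cB_\xi$ is finite, and $\xi$ is conjugate to an element of $f+\st^*$. For each $\sB'\in\cB_\xi$, the group $C_{\sB'}(\xi)$ acts transitively on $\cH_\xi^\circ$.
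\item If $\sB\in\cH^\circ_\xi$, then $C_\sB(\xi)=\sZ\cdot C_\sU(\xi)$ and $C_\sU(\xi)$ is finite.
\item We have $C_\sU(f)=1$ and $C_{\sB^-}(f)=\sZ\cdot C_{\sU^-}(f)$, and $C_{\sU^-}(f)$ is connected.
\end{enumerate}
\end{lem}

\begin{proof}
1. The group $\sG$ comes from a split reductive group over $\mathbb Z$. The scheme of pairs $(\xi,\sB')$ with $\xi(\su')=0$ is proper over the dual Lie algebra scheme, so its image is closed. The image contains the generic fibre, because in characteristic zero every element of the Lie algebra lies in a Borel subalgebra. Hence the image is everything.

2. The first claim is Lemma~\ref{lem:opposite} for strictly antidominant $\lambda$. Thus the projective variety $\cB_\xi$ lies in an affine open cell, and is finite. Let $\sB'\in\cB_\xi$ and $\sB_1,\sB_2\in\cH^\circ_\xi$. Choose $g_i\in\sG$ conjugating $(\sB_i,\sB')$ to $(\sB,\sB^-)$. Multiplying $g_i$ by an element of $\sT$, we arrange that $g_i\xi=f+\mu_i$ with $\mu_i\in\st^*$. The element $g_2g_1^{-1}$ lies in $\sB^-$, which acts trivially on $\mathsf b^-/\su^-$, so $\mu_1=\mu_2$. Hence $g_2^{-1}g_1\in C_{\sB'}(\xi)$, and this element conjugates $\sB_1$ to $\sB_2$.

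3. An element of $\sB$ fixing $\xi|_\su$ lies in $\sZ\sU$. The group $\sU$ acts freely on the Borel subgroups opposite to $\sB$, so $C_\sU(\xi)$ acts freely on the finite non-empty set $\cB_\xi$.

4. The sum of the positive coroots is a cocharacter which scales $f$, so it normalizes $C_\sU(f)$ and $C_{\sU^-}(f)$. It or its inverse contracts each of these groups to $1$, so both are connected. The first is also finite. Finally, the action of $\sU^-$ does not change the restriction of $f$ to $\sg(1)$, so $C_{\sB^-}(f)\subseteq\sZ\sU^-$.
\end{proof}

Put $n_0=|\Delta|$. We give $\cH_\xi$ the structure of the zero scheme of the section $\sB'\mapsto\xi|_{\su'_{\ge2}}$ of a vector bundle of rank $N-n_0$ on $\cB$.

\begin{lem}\label{lem:dimension}
If $\cB_\xi$ is finite, then $\cH_\xi$ is non-empty of pure dimension $n_0$, and $\cH_\xi^\circ$ is dense in it.
\end{lem}

\begin{proof}
We use induction on $n_0$, the case of a torus being trivial. The scheme $\cH_\xi$ contains $\cB_\xi$, and each of its components has dimension at least $n_0$. Put $D=\cH_\xi\smallsetminus\cH_\xi^\circ$.

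For $\alpha\in\Delta$, restricting $\xi$ to the line of weight $\alpha$ in $\su'/\su'_{\ge2}$ defines a section $z_\alpha$ of a line bundle on $\cH_\xi$. Write the sum of the positive roots as $\sum_{\alpha\in\Delta}c_\alpha\alpha$, so that all $c_\alpha>0$. Then $\prod z_\alpha^{c_\alpha}$ is a section of the restriction of the anticanonical bundle of $\cB$, which is ample, and its zero set is $D$. Hence $\dim\cH_\xi\le\dim D+1$, and it suffices to prove that $\dim D\le n_0-1$.

Suppose that $z_\alpha$ vanishes at $\sB'$, and let $\mathsf P\supseteq\sB'$ be the parabolic subgroup of type $\Delta\smallsetminus\{\alpha\}$. Then $\xi$ vanishes on the Lie algebra of the unipotent radical of $\mathsf P$. So it induces a functional $\xi'$ on the Lie algebra of the reductive quotient of $\mathsf P$. The set $\cB_{\xi'}$ is identified with the set of members of $\cB_\xi$ contained in $\mathsf P$. It is therefore finite. Since it is also non-empty, there are only finitely many possibilities for $\mathsf P$. For each of these, $\sB'$ corresponds to a point of $\cH_{\xi'}$, which has dimension $n_0-1$ by induction.
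\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:regular}(1)]
After conjugation, $\xi$ vanishes on $\su^-$. Its $\sB^-$-orbit then lies in the $N$-dimensional affine space $A$ of functionals which agree with $\xi$ on $\mathsf b^-$. Hence $\dim C_\sG(\xi)\ge\dim C_{\sB^-}(\xi)\ge n$.

Suppose that equality holds. Then this orbit is dense in $A$. The set of $\eta\in A$ with $\cB_\eta$ finite is open, as $\cB$ is proper, and it contains $f+\xi|_\st$ by Lemma~\ref{lem:borels}(2). So it meets the orbit, and $\cB_\xi$ is finite.

If $\cB_\xi$ is finite, then $\cH_\xi^\circ\neq\varnothing$ by Lemma~\ref{lem:dimension}. Finally, suppose that $\cH_\xi^\circ\ne\varnothing$. By Lemmas~\ref{lem:borels} and~\ref{lem:dimension}, this variety has dimension $n_0$, and $C_\sG(\xi)$ acts transitively on it with stabilizers of dimension $\dim\sZ=n-n_0$. Hence $\dim C_\sG(\xi)=n$.
\end{proof}

\subsubsection{Smoothness, connectedness and rationality}

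\begin{proof}[Proof of Theorem~\ref{theo:regular}(2)]
We may assume that $\xi\in f+\st^*$. By Lemma~\ref{lem:torsion}, the pairings \eqref{eq:pairing} have trivial left kernels.

Suppose that $0\ne X\in C_\su(\xi)$, and let $X_j\in\sg(j)$ be its lowest non-zero component. For $Y\in\sg(1-j)$ we get $0=\xi([X,Y])=f([X_j,Y])$, a contradiction. Likewise, suppose that $1\neq u\in C_\sU(\xi)$ has leading term $X_j\in\sg(j)$ for the filtration of $\sU$ by height. Then $\Ad(u)Y\equiv Y+[X_j,Y]$ modulo $\su_{\ge2}$, which gives the same contradiction. Thus $C_\su(\xi)=0$ and $C_\sU(\xi)=1$.

The subspace $\su$ is isotropic for the alternating form $\xi([X,Y])$ and meets its radical $C_\sg(\xi)$ trivially. So the form has rank at least $2N$, and $\dim C_\sg(\xi)\le n$. This proves smoothness.

We next show that $\cH_\xi$ is irreducible. The schemes $\cH_{f+\mu}$, for $\mu\in\st^*$, are the fibres of a closed subscheme of $\cB\times\st^*$ which is locally defined by $N-n_0$ equations. By Lemma~\ref{lem:dimension}, this subscheme and its fibres are local complete intersections of the expected dimension. Hence it is flat, as well as proper, over $\st^*$.

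The fibre $\cH_f$ is irreducible, because its dense subset $\cH_f^\circ$ is an orbit of the connected group $C_{\sU^-}(f)$, by Lemma~\ref{lem:borels}. It is smooth at $\sB$: the differential of the defining section there is the map $\su^-\to(\su_{\ge2})^*$ given by \eqref{eq:pairing}, which is surjective. Being Cohen--Macaulay and generically reduced, $\cH_f$ is reduced, and so it is integral. By \cite[Th\'eor\`eme~12.2.4]{EGA}, the set of $\mu$ for which $\cH_{f+\mu}$ is integral is open. It contains $0$. It is also stable under dilations, since for $c\ne0$ the element $f+c\mu$ is $\sT$-conjugate to $c(f+\mu)$. So it is all of $\st^*$.

It follows that $C_\sG(\xi)^\circ$ acts transitively on $\cH^\circ_\xi$. Therefore $C_\sG(\xi)=C_\sG(\xi)^\circ\cdot C_\sB(\xi)=C_\sG(\xi)^\circ\cdot\sZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:regular}(3)]
Let $\xi\in\Omega$. As $\sZ$ acts trivially on $\cB$, the connected group $C_\sG(\xi)^\circ$ acts transitively on $\cH_\xi^\circ$. By Lang's theorem, $\cH_\xi^\circ$ has a $\kk$-rational point. All Borel subgroups defined over $\kk$ are $G_1$-conjugate, so some element of $\Omega$ has non-degenerate restriction to $\uu_1$.

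Let $\xi$ be such an element, and let $\sB'\in\cB_\xi$. The group $C_\sG(\xi)=\sZ\cdot C_\sG(\xi)^\circ$ acts trivially on the finite set $\cB_\xi$, so it lies in $\sB'$. By smoothness, $C_\sg(\xi)\subseteq\mathrm{Lie}(\sB')$. Since $\sB'$ is opposite to $\sB$, the assertion follows.
\end{proof}

\subsection{Gelfand--Graev representations}

Fix $r\ge2$ and a non-degenerate $f\in\uu^*$. For a smooth complex representation $V$ of $\GG(K)$, let $\mathrm{Wh}(V)$ be the largest quotient of $V$ on which $\UU(K)$ acts through $\psi_{f,r}$. We use the uniqueness of Whittaker functionals for quasi-split groups \cite{Shalika} (see also \cite{Rodier1}): if $V$ is irreducible, then $\dim\mathrm{Wh}(V)\le1$. The link with the finite group $G_r$ is the following.

\begin{propo}\label{propo:inject}
Let $V$ be a smooth representation of $\GG(K)$. Let $V_0$ be the space of vectors which are fixed by $G^r$ and on which $U$ acts through $\psi_{f,r}$. Then the map $V_0\to\mathrm{Wh}(V)$ is injective.
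\end{propo}

The idea of approximating Whittaker models by characters of compact open subgroups is due to Rodier \cite{Rodier2}. Up to conjugation, the groups $UG^r$ are those used by Raskin \cite{Raskin} for loop groups over a field of characteristic zero, and Proposition~\ref{propo:inject} can be viewed as an arithmetic counterpart of his results. Here it is essential that it holds for every $p$ and every $r\ge 2$.

Let $e$ be the projection of $V$ onto its $G^r$-fixed vectors, obtained by averaging. It commutes with the action of $G$.

\begin{lem}\label{lem:vanishing}
If $v\in V_0$ and $u\in\UU(K)\smallsetminus U$, then $e(uv)=0$.
\end{lem}

\begin{proof}
Let $u\in\UU(K)$ satisfy $e(uv)\ne0$. By the Cartan decomposition \cite[\S3.3]{Tits}, we may write $u=htg^{-1}$ with $g,h\in G$ and $t=\lambda(\pi)$, where $\lambda$ is an antidominant cocharacter of $\TT$ defined over $\oo$. Then $e(tg^{-1}v)\ne0$.

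Let $\bar g\in G_1$ be the reduction of $g$, and let $X\in\uu_1\cap\Ad(\bar g)\mathsf n_\lambda$. Choose $y\in U^{r-1}$ representing $1+\pi^{r-1}X$. Then $y\in gxg^{-1}G^r$ for some $x\in\mathbf N_\lambda(\oo)\cap G^{r-1}$. Conjugation by $t$ multiplies each root coordinate of $x$ by a positive power of $\pi$, so $txt^{-1}\in G^r$. Consequently
\[
\psi_1(f(X))\,e(tg^{-1}v)=e(tg^{-1}yv)=e(txt^{-1}\cdot tg^{-1}v)=e(tg^{-1}v).
\]
Thus $\psi_1\circ f$ is trivial on the $\kk$-vector space $\uu_1\cap\Ad(\bar g)\mathsf n_\lambda$. So $f$ vanishes on this space, and hence on its $\bk$-span $\su\cap\Ad(\bar g)\mathsf n_\lambda$.

By Lemma~\ref{lem:opposite}, $\bar g$ lies in the open subscheme $\mathbf N_{-\lambda}\mathbf P_\lambda$. As $\oo$ is local, so does $g$. That is, $g=u'b$ with $u'\in U$ and $b\in\mathbf P_\lambda(\oo)$. Since $tb^{-1}t^{-1}\in G$, we obtain
\[
uu't^{-1}=h\cdot tb^{-1}t^{-1}\in G\cap\BB(K)=U\cdot\TT(\oo).
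\]
Comparing unipotent components gives $uu'\in U$, so $u\in U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propo:inject}]
Suppose that $v\in V_0$ maps to zero. Then $v$ is a finite sum of vectors $u_iv_i-\psi_{f,r}(u_i)v_i$. Choose a compact open subgroup $U'$ of $\UU(K)$ which contains $U$ and all the $u_i$. Then $\int_{U'}\psi_{f,r}(u)^{-1}uv\,du=0$. Applying $e$ and Lemma~\ref{lem:vanishing}, we get $\mathrm{vol}(U)\,v=0$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{main:mult}]
Let $\rho$ be an irreducible representation of $G_r$, inflated to $G$. The representation of $\GG(K)$ compactly induced from $\rho$ is finitely generated, so it has an irreducible quotient $V$. By Frobenius reciprocity, $\rho$ embeds in $V$. The multiplicity of $\rho$ in $\Gamma_{f,r}$ equals that of $\psi_{f,r}$ in $\rho|_U$, which is at most $\dim V_0\le\dim\mathrm{Wh}(V)\le1$.

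If $\rho$ occurs in $\Gamma_{f,r}$, then its restriction to $G^{r-1}$ contains $\theta_\xi$ for some $\xi\in\Sigma_1$. Such a $\xi$ is non-zero, and it is regular by Theorem~\ref{theo:regular}(1).
\end{proof}

\subsection{Regular characters}

In view of Theorem~\ref{theo:regular}(2), the next result contains the direct part of Theorem~\ref{main:formula} and the second assertion of Theorem~\ref{main:mult}.

\begin{theo}\label{theo:characters}
Let $p$ be arbitrary, let $\Omega\subseteq\g_1^*$ be an unobstructed regular orbit, and let $r=\ell+1\ge2$.
\begin{enumerate}
\item The set $\irr(G_r\mid\Omega)$ has $\frac{|G_1|}{|\Omega|}q^{(\ell-1)n}$ elements, each of degree $|\Omega|\,q^{(\ell-1)N}$.
\item There is a non-degenerate $f\in\uu^*$ for which $\Omega$ meets $\Sigma_1$. For any such $f$, the set $\Omega\cap\Sigma_1$ is a single free $U_1$-orbit, and every element of $\irr(G_r\mid\Omega)$ occurs in $\Gamma_{f,r}$.
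\item For $\xi\in\Omega$, every irreducible character of $G^1/G^r$ above $\theta_\xi$ extends to the stabilizer of $\theta_\xi$ in $G_r$. The elements of $\irr(G_r\mid\Omega)$ are induced from these extensions.
\end{enumerate}
\end{theo}

\begin{proof}
By Theorem~\ref{theo:regular}(3), we can choose $f$ and $\xi\in\Omega\cap\Sigma_1$. Let $V$ afford a character in $\irr(G_r\mid\Omega)$, and let $V=\bigoplus_{\eta\in\Omega}V_\eta$ be its decomposition into eigenspaces for $G^\ell$. Let $E\ne0$ be a $G^1$-stable subspace of $V_\xi$.

We claim that every $u\in U^1\smallsetminus U^\ell$ has trace zero on $E$. Write $u\equiv1+\pi^iX\pmod{\pi^{i+1}}$ with $1\le i<\ell$ and $0\ne X\in\uu_1$. Since $C_\su(\xi)=0$, there is $Y\in\g_1$ with $\psi_1(\xi([Y,X]))\ne1$. Choose $y\in G^{\ell-i}$ with $y\equiv1+\pi^{\ell-i}Y\pmod{\pi^{\ell-i+1}}$. Then $y$ preserves $E$, and the commutator $yuy^{-1}u^{-1}\in G^\ell$ acts on $E$ by the scalar $\psi_1(\xi([Y,X]))$. As $u$ and $yuy^{-1}$ have the same trace, the claim follows.

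The group $U^\ell$ acts on $E$ through $\psi_{f,r}$, and $|U^1:U^\ell|=q^{(\ell-1)N}$. By the claim, the multiplicity of $\psi_{f,r}$ in $E|_{U^1}$ is
\begin{equation}\label{eq:mult}
q^{-(\ell-1)N}\dim E.
\end{equation}
In particular, this number is a positive integer.

Since $C_\sU(\xi)=1$, the representation of $U$ on $\bigoplus_{\eta\in U\xi}V_\eta$ is induced from the representation of $U^1$ on $V_\xi$. So it contains $\psi_{f,r}$ with multiplicity $q^{-(\ell-1)N}\dim V_\xi\ge1$. The same applies to each $U$-orbit in $\Omega\cap\Sigma_1$. But $V|_U$ contains $\psi_{f,r}$ at most once, because $\Gamma_{f,r}$ is multiplicity free. This proves (2), and shows that $\dim V_\xi=q^{(\ell-1)N}$. The degree in (1) follows, and then so does the number of characters, by \eqref{eq:squares}.

Finally, the integrality of \eqref{eq:mult} forces $E=V_\xi$, so $V_\xi$ is irreducible under $G^1$. Every irreducible representation of $G^1/G^r$ above $\theta_\xi$ occurs in $V_\xi$ for some $V$, and $V$ is induced from the action of the stabilizer of $\theta_\xi$ on $V_\xi$. This proves (3) for our $\xi$, and hence for its conjugates.
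\end{proof}

\subsection{Odd orthogonal groups in residue characteristic two}\label{ss:odd}

\begin{proof}[Proof of the second assertion of Corollary~\ref{corol:zeta}]
The group $\SO_{2n+1}$ is split and adjoint, with $N=n^2$ and $|G_1|=q^{n^2}\prod_{i=1}^n(q^{2i}-1)$, and it has no dual torsion primes. It suffices to show that there are $q^n$ regular orbits, and that their stabilizers in $G_1$ have order $q^n$.

The group $\TT(\kk)$ is transitive on the non-degenerate functionals on $\uu_1$. So, by Theorem~\ref{theo:characters}(2), the regular orbits correspond to the $U_1$-orbits on a fixed set $\Sigma_1$. There are $q^{n+N}/q^N=q^n$ of these.

For regular $\xi$, the group $C_\sG(\xi)$ is connected of dimension $n$, and lies in each member of $\cB_\xi$. We show that it is unipotent, which implies that it has $q^n$ rational points. Suppose not. After conjugation in $\sG$, we have $\sB\in\cB_\xi$, and $\xi$ is fixed by a cocharacter $\lambda\ne0$ of $\sT$. In the notation of the proof of Lemma~\ref{lem:torsion}, let $I=\{i:\langle\epsilon_i,\lambda\rangle\ne0\}$, and for $i\in I$ choose $\epsilon_i'=\pm\epsilon_i$ with $\langle\epsilon_i',\lambda\rangle>0$. Let $\Psi$ consist of the roots $\epsilon_i'-\epsilon'_{i'}$ with $i,i'\in I$, together with the roots involving no index in $I$. Then $\xi$ vanishes on every root space, except possibly those of the negative roots in $\Psi$.

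The positive system of $\Psi$ orders the $\epsilon'_i$ with $i\in I$, and also the $\epsilon_k$ with $k\notin I$. Extend it to a new positive system of $\Phi$ by declaring that $0<\epsilon_i'<\epsilon_k$ for $i\in I$ and $k\notin I$. The corresponding Borel subgroup belongs to $\cB_\xi$, and its short simple root $\alpha$ is one of the $\epsilon'_i$. So $\xi$ vanishes on the root spaces of $\pm\alpha$. The coroot $\alpha^\vee$ is divisible by $2$ in the cocharacter lattice, so its differential is zero. Hence $\xi$ vanishes on the whole image of $\mathfrak{sl}_2$ attached to $\alpha$. It follows that every Borel subgroup of the minimal parabolic subgroup attached to $\alpha$ belongs to $\cB_\xi$. This contradicts the finiteness of $\cB_\xi$.
\end{proof}

\section{The dual torsion primes}\label{s:torsion}

\subsection{Summary of section}

In \S\ref{ss:small} we use multiplicity one to bound the least degree above an orbit in terms of the number of solutions of a system of congruences. At a dual torsion prime this system is singular and has too many solutions. This gives the converse part of Theorem~\ref{main:formula}, and Theorem~\ref{main:torsion}(2). In \S\ref{ss:large} we prove Theorem~\ref{main:torsion}(1). That argument is a form of Howe's orbit method \cite{Howe}, in which the extension problem is solved by the Weil representation over $K$.

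\subsection{Characters of small degree}\label{ss:small}

Fix a non-degenerate $f\in\uu^*$. For $\eta\in\g_m^*$, put
\[
h(\eta)=\frac{|\{g\in G_m:g\eta\in\Sigma_m\}|}{|U_m|}.
\]

\begin{lem}\label{lem:small}
For every $\eta\in\Sigma_m$, some character in $\irr(G_{2m}\mid G\eta)$ has degree at most $|G_m|/h(\eta)$.
\end{lem}

\begin{proof}
By Mackey's formula, the restriction of $\Gamma_{f,2m}$ to $G^m$ is the sum of the characters $\theta_{g\eta'}$, where $g$ runs over representatives of $G_m/U_m$ and $\eta'$ runs over $\Sigma_m$. So it contains $\theta_\eta$ exactly $h(\eta)$ times, and the part of $\Gamma_{f,2m}$ above the orbit $G\eta$ has dimension $h(\eta)\,|G\eta|$. Let $\chi$ run over $\irr(G_{2m}\mid G\eta)$. Multiplicity one and \eqref{eq:squares} give
\[
h(\eta)\,|G\eta|\le\sum_\chi\chi(1)\le\frac{\sum_\chi\chi(1)^2}{\min_\chi\chi(1)}=\frac{|G\eta|\,|G_m|}{\min_\chi\chi(1)}.\qedhere
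\]
\end{proof}

\begin{lem}\label{lem:lift}
Let $\xi\in\Sigma_1$ and $\bar g\in G_1$ satisfy $\bar g\xi\in\Sigma_1$. There are lifts $\eta\in\g^*$ of $\xi$ and $g\in G$ of $\bar g$ such that $\eta|_\uu=(g\eta)|_\uu=f$.
\end{lem}

\begin{proof}
The functional $f$ is $U$-invariant and $U\to U_1$ is surjective. By the Bruhat decomposition, we may therefore assume that $\bar g$ normalizes $\sT$. Let $w$ be its image in the Weyl group.

Define a pinning by requiring $f(e_\alpha)=1$ for $\alpha\in\Delta$. It is Galois stable, so the associated Tits representative $\dot w$ lies in $G$. This representative satisfies $\Ad(\dot w)e_\alpha=e_{w\alpha}$ whenever $\alpha$ and $w\alpha$ are both simple \cite[\S9.3]{SpringerLAG}. Since $\TT(\kk)$ has order prime to $p$, we can lift $\bar g$ to $g=\dot wt$, with $t\in\TT(\oo)$ of finite order prime to $p$.

We claim that $f$ and $f\circ\Ad(g)$ agree on $\uu\cap\Ad(g)^{-1}\uu$. They agree modulo $\pi$, since both reduce to $\xi$ there. Hence, if $\alpha$ and $w\alpha$ are positive, then either both are simple or neither is. If neither is simple, both functionals vanish on the root space of $\alpha$. If both are simple, the functionals take the values $1$ and $\alpha(t)$ at $e_\alpha$. Then $\alpha(t)$ is a root of unity of order prime to $p$ which is congruent to $1$, so $\alpha(t)=1$. This proves the claim.

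The two functionals therefore define a functional on the direct summand $\uu+\Ad(g)^{-1}\uu$ of $\g$, which agrees with $\xi$ modulo $\pi$. Take for $\eta$ any extension to $\g$ which lifts $\xi$.
\end{proof}

\begin{proof}[Proof of the converse part of Theorem~\ref{main:formula}]
Let $\xi\in\g_1^*$ be the reduction of $f$, let $\Omega$ be its orbit, and put $C=C_{G_1}(\xi)$. By Lemma~\ref{lem:borels}(4), $|U_1C|=q^N|C|$.

For $\bar g\in U_1C$, we count the pairs $(g,\eta)\in G_2\times\Sigma_2$ which lift $(\bar g,\xi)$ and satisfy $g\eta\in\Sigma_2$. By Lemma~\ref{lem:lift} there is at least one, say $(g_0,\eta_0)$. All of them are then the pairs $(g_0(1+\pi Y),\eta_0+\pi\mu)$, where $Y\in\g_1$ and $\mu\in(\g_1/\uu_1)^*$ satisfy
\[
\big(\bar g(Y\xi+\mu)\big)\big|_{\uu_1}=0.
\]
These are $N$ linear equations in $d+n+N$ unknowns, so there are at least $q^{d+n}$ solutions. For $\bar g=1$ the equations read $(Y\xi)|_{\uu_1}=0$. They are dependent, because $C_{\uu_1}(\xi)\ne0$ by Lemma~\ref{lem:torsion}.

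The total number of pairs therefore exceeds $q^N|C|\,q^{d+n}$. There are $q^{n+N}$ lifts of $\xi$ in $\Sigma_2$, and $|U_2|=q^{2N}$. So one of these lifts $\eta$ has $h(\eta)>|C|\,q^n$. By Lemma~\ref{lem:small}, some character of level $3$ with residual orbit $\Omega$ has degree strictly less than $|G_2|/(|C|\,q^n)=|\Omega|\,q^{2N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:torsion}(2)]
Here $\oo=\kk[[\pi]]$, and $\GG$ is obtained by base change from its special fibre. We may take $\BB$, $\TT$ and $f$ to be defined over $\kk$. Let $\mathbf J$ be the scheme-theoretic stabilizer of $f$ in $\BB^-$, a group scheme over $\kk$. It has dimension $n$, by the proof of Theorem~\ref{theo:regular}(1). Its Lie algebra is the right kernel of the pairing $f([X,Y])$ on $\su\times\mathsf b^-$, and so has dimension $n+\dim C_\su(f)\ge n+1$.

The kernel of $\mathbf J(\oo_{2i})\to\mathbf J(\oo_i)$ therefore has order at least $q^{(n+1)i}$. The reduced subgroup $\mathbf J_{\rm red}$ is smooth, so the image contains $\mathbf J_{\rm red}(\oo_i)$ and has order at least $q^{n(i-1)}$. Put $m=2i$. Every element of $U_m\mathbf J(\oo_m)$ maps $f$ into $\Sigma_m$, and $U_m\cap\mathbf J(\oo_m)=1$. Hence
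\[
h(f\bmod\pi^m)\ge|\mathbf J(\oo_m)|\ge q^{n(m-1)+i}.
\]
By Lemma~\ref{lem:small}, there is a regular character of level $\ell=2m-1$ and degree at most $|G_1|\,q^{2N(m-1)-i}=|G_1|\,q^{(\ell-1)N-i}$.
\end{proof}

\subsection{Large levels in characteristic zero}\label{ss:large}

From now on $\mathrm{char}(K)=0$. Let $\mathcal R\subseteq\g^*$ be the compact set of elements with regular reduction. By semicontinuity of the dimension of the fibres of its stabilizer group scheme, each $\xi\in\mathcal R$ is also regular over $\overline K$.

We use two results of Kostant \cite{Kostant}. First, the group $C=C_G(\xi)$ is abelian. Second, let $F=(F_1,\dots,F_n)$ be basic invariant polynomials on $\g^*\otimes K$, scaled to have integral coefficients. Then $dF_\xi:\g^*\otimes K\to K^n$ is surjective, with kernel $(\g\otimes K)\xi$.

Put $\mathfrak c=C_\g(\xi)$, $L=\g/\mathfrak c$ and $W=L\otimes K$, and write $\bar X\in L$ for the image of $X\in\g$. The formula $\omega(\bar X,\bar Y)=\xi([X,Y])$ defines a symplectic form on the $2N$-dimensional space $W$. Let $L^\#=\{w\in W:\omega(w,L)\subseteq\oo\}$ and $\delta=|L^\#:L|$. All these objects depend on $\xi$.

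\subsubsection{Uniform estimates}

\begin{lem}\label{lem:hensel}
There is an integer $c\ge1$ such that the following hold for all $\xi\in\mathcal R$.
\begin{enumerate}
\item $\pi^cL^\#\subseteq L$.
\item If $i>c$ and $g\in G$ satisfies $g\xi\equiv\xi\pmod{\pi^i}$, then $g\in G^{i-c}C$.
\end{enumerate}
\end{lem}

\begin{proof}
The maps $\g\to\g^*$, $X\mapsto X\xi$, and $dF_\xi:\g^*\to\oo^n$ depend continuously on $\xi\in\mathcal R$ and have constant rank. By compactness, a single power $\pi^{b}$ annihilates the torsion of their cokernels for all $\xi$. The torsion of the first cokernel is $L^\#/L$. Put $c=2b+1$; then (1) holds.

For (2), put $\mu=g\xi-\xi\in\pi^i\g^*$. Since $F(\xi+\mu)=F(\xi)$, we have $dF_\xi(\mu)\in\pi^{2i}\oo^n$. Thus $\mu$ is congruent modulo $\pi^{2i-b}$ to an element of $\pi^i\g^*\cap\ker dF_\xi$, and this element is $X\xi$ for some $X\in\pi^{i-b}\g$. Choose $y\in G^{i-b}$ with $y\equiv1-X\pmod{\pi^{2i-2b}}$. Then $yg\xi\equiv\xi\pmod{\pi^{2i-2b}}$, and $2i-2b>i$. Iterating and passing to the limit, we find $y'\in G^{i-b}$ with $y'g\in C$.
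\end{proof}

\begin{lem}\label{lem:index}
There is an integer $j\ge1$ with the following property. For all $\xi\in\mathcal R$, with reduction $\xi_j\in\g_j^*$, and all $a\ge j$,
\[
|C_{\g_j}(\xi_j)|=\delta q^{nj}\qquad\text{and}\qquad|G:CG^a|=\delta\,|G\xi_j|\,q^{2N(a-j)}.
\]
\end{lem}

\begin{proof}
Choose $b\ge c$ so large that for all $i\ge b$ the exponential and logarithm series converge and give mutually inverse bijections between $\pi^i\g$ and $G^i$, compatible with the coadjoint representation. Put $j=b+c$. An element $X\in\g$ satisfies $X\xi\in\pi^j\g^*$ if and only if $\bar X\in\pi^jL^\#$, and $\pi^jL^\#\subseteq\pi^bL$. This gives the first formula.

For $i\ge b$ we have $C\cap G^i=\exp(\pi^i\mathfrak c)$. Hence $|G:CG^a|=|G:CG^b|\,q^{2N(a-b)}$. By Lemma~\ref{lem:hensel}, the stabilizer of $\xi_j$ in $G$ lies between $C$ and $CG^b$, so $|G\xi_j|=|G:CG^b|\,|G^b\xi_j|$. As $2b\ge j$, the orbit $G^b\xi_j$ equals $\xi_j+(\pi^b\g)\xi_j$, which has $|\pi^bL:\pi^jL^\#|=q^{2N(j-b)}/\delta$ elements. The second formula follows.
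\end{proof}

\subsubsection{The degrees}

\begin{proof}[Proof of Theorem~\ref{main:torsion}(1)]
Take $c$ and $j$ as above. Put $r=\ell+1$ and $a=\lfloor2r/5\rfloor$. Both $3a-r$ and $r-2a$ tend to infinity with $r$. So for all large $r$ we have $a\ge j$ and
\begin{equation}\label{eq:large}
\pi^{2a}\oo\subseteq4\pi^{r-a}\oo,\qquad\pi^{r-a-c}\oo\subseteq2\pi^a\oo.
\end{equation}
Moreover, by the Baker--Campbell--Hausdorff formula, for large $r$ the exponential identifies $P=G^a/G^r$ with $\pi^a\g/\pi^r\g$, equipped with the product $X*Y=X+Y+\frac12[X,Y]$. The group commutator of $X$ and $Y$ is $[X,Y]$, and it lies in the central subgroup $\pi^{r-a}\g/\pi^r\g$.

Let $\chi\in\irr(G_r\mid\Omega)$, and let $\sigma$ be an irreducible constituent of its restriction to $P$. We compute $\chi(1)$ in three steps.

\smallskip\noindent\emph{Step 1: description of $\sigma$.}
The central subgroup above acts in $\sigma$ by $X\mapsto\psi_r(\xi(X))$, for some $\xi\in\mathcal R$ with $\xi_j\in\Omega$. This determines $\xi$ modulo $\pi^a$. The lattice
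\[
\mathfrak r=\{X\in\pi^a\g:\xi([X,\pi^a\g])\subseteq\pi^r\oo\}
\]
depends only on $\xi$ modulo $\pi^a$, and $R=\mathfrak r/\pi^r\g$ is the radical of the commutator pairing $\psi_r(\xi([X,Y]))$ on $P$. So $R$ acts in $\sigma$ through a linear character $\vartheta$, and the character of $\sigma$ vanishes outside $R$. Thus $\vartheta$ determines $\sigma$, and $\sigma(1)^2=|P:R|$.

The image of $\pi^a\g$ in $W$ is $\Lambda=\pi^aL$. Its dual lattice with respect to $\psi_r\circ\omega$ is $\Lambda^\perp=\pi^{r-a}L^\#$, and $\Lambda^\perp\subseteq2\Lambda$ by \eqref{eq:large}. The lattice $\mathfrak r$ is the preimage of $\Lambda^\perp$ in $\pi^a\g$. Hence $\psi_r(\frac12\xi([X,Y]))=1$ for $X,Y\in\mathfrak r$, and so $\vartheta$ is a character of the additive group $\mathfrak r/\pi^r\g$. Extend it to a character of $\g/\pi^r\g$. This shows that, without changing $\xi$ modulo $\pi^a$, we may assume that
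\[
\vartheta(X)=\psi_r(\xi(X))\qquad(X\in\mathfrak r).
\]
From here on $C$, $W$, $\Lambda$ and $\delta$ refer to this $\xi$. We have
\begin{equation}\label{eq:sigma}
\sigma(1)=|\Lambda:\Lambda^\perp|^{1/2}=\delta^{-1/2}q^{N(r-2a)}.
\end{equation}

\smallskip\noindent\emph{Step 2: the stabilizer of $\sigma$ in $G$ is $CG^a$.}
This group clearly stabilizes $\sigma$. Conversely, if $g$ stabilizes $\sigma$, then it preserves $R$ and $\vartheta$, so $g\xi-\xi$ maps $\mathfrak r$ into $\pi^r\oo$. By definition, $\mathfrak r$ is the annihilator of the lattice $\pi^{r-a}\g^*+(\pi^a\g)\xi$ under the pairing with values in $K/\pi^r\oo$. By duality, $g\xi-\xi$ lies in this lattice. As $2a\ge r-a$, there is $y\in G^a$ with $g\xi\equiv y\xi\pmod{\pi^{r-a}}$. Lemma~\ref{lem:hensel} now gives $y^{-1}g\in G^{r-a-c}C\subseteq G^aC$.

\smallskip\noindent\emph{Step 3: $\sigma$ extends to $CG^a$.}
Let $\mathcal S$ be the irreducible smooth representation of the Heisenberg group of $W$ with central character $\psi_r$. It is given by operators $\tau(w)$, for $w\in W$, such that
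\[
\tau(w)\tau(w')=\psi_r\big(\tfrac12\omega(w,w')\big)\,\tau(w+w').
\]
The restriction of $\tau$ to $\Lambda^\perp$ is a homomorphism. Let $\mathcal S_0$ be its space of fixed vectors, which is preserved by $\tau(\Lambda)$. In the model of $\mathcal S$ attached to a self-dual lattice $\Lambda'$ between $\Lambda^\perp$ and $\Lambda$, the space $\mathcal S_0$ consists of the functions supported on $\Lambda$ \cite[Ch.~2, \S I]{MVW}. So $\dim\mathcal S_0=|\Lambda:\Lambda'|=\sigma(1)$.

For $X,Y\in\pi^a\g$, the image of $\frac12[X,Y]$ in $W$ lies in $2\Lambda^\perp$, by \eqref{eq:large}. Thus $\tau(\overline{X*Y})=\tau(\bar X+\bar Y)$ on $\mathcal S_0$. It follows that
\[
X\mapsto\psi_r(\xi(X))\,\tau(\bar X)|_{\mathcal S_0}
\]
is a representation of $P$ of dimension $\sigma(1)$ on which $R$ acts through $\vartheta$. We may therefore identify it with $\sigma$.

The group $C$ acts on $W$ by symplectic automorphisms which preserve $\Lambda$. For $g\in C$, choose an automorphism $M_g$ of $\mathcal S$ with $M_g\tau(w)M_g^{-1}=\tau(gw)$. Two elements of the metaplectic group commute whenever their images in $\Sp(W)$ do \cite[Ch.~2, \S II.5]{MVW}; this includes the case $p=2$. As $C$ is abelian, the $M_g$ commute with one another. They preserve $\mathcal S_0$, where they satisfy $M_g\sigma(x)M_g^{-1}=\sigma(gxg^{-1})$.

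Rescale the $M_g$ so that they fix a common eigenvector in $\mathcal S_0$. By Schur's lemma, they then define a representation on $\mathcal S_0$ of the image $\bar C$ of $C$ in $G_r$. This representation is trivial on $\bar C\cap P$, because $\bar C\cap P\subseteq R$. Extend $\vartheta|_{\bar C\cap P}$ to a character $\vartheta'$ of the abelian group $\bar C$. Then $gx\mapsto\vartheta'(g)M_g\sigma(x)$ is an extension of $\sigma$ to $\bar CP$.

\smallskip
The quotient $\bar CP/P$ is abelian, so every irreducible character of $\bar CP$ above $\sigma$ has degree $\sigma(1)$. By Step 2, $\chi$ is induced from one of them \cite[Theorem~6.11 and Corollary~6.17]{Isaacs}. Lemma~\ref{lem:index} and \eqref{eq:sigma} now give
\[
\chi(1)=|G:CG^a|\,\sigma(1)=\delta^{1/2}\,|\Omega|\,q^{(r-2j)N},
\]
and the same lemma identifies $\delta$ with the number in the statement of the theorem. The number of characters follows from \eqref{eq:squares}. Finally, there are finitely many orbits $\Omega$, and the levels $\ell\ge\ell_0$ above each of them contribute to $\zeta_G^{\rm reg}(s)$ a geometric series with ratio $q^{n-Ns}$. This proves the last assertion.
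\end{proof}

\end{document}
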